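\documentclass[10pt]{article}
\usepackage[scale=0.8]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\DP}{\mathrm{DP}}

\begin{document}
\title{Recognizing edge-chromatic critical graphs is DP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph of maximum degree $\Delta$ is \emph{$\Delta$-critical} if it has no
edge $\Delta$-coloring while all its proper subgraphs have one. We prove that
recognizing $\Delta$-critical graphs is $\DP$-complete for every
$\Delta\ge3$. Thus, unless $\NP=\coNP$, no characterization of these graphs
provides short certificates for criticality, or for its failure. For
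$\Delta=3$ this holds even for cyclically $4$-edge-connected graphs, which
cannot be reduced by any of the three operations in the recent structure
theorem of Chen and Shan. Our construction disproves their conjecture on the
irreducible graphs, for both odd and even orders. On the positive side, we
show that every minor-minimal nontrivial $3$-critical graph is either planar
or the Petersen graph minus a vertex. It follows that their second conjecture
is equivalent to Gr\"otzsch's conjecture.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{edge $k$-coloring} of a graph $G$ is a partition of $E(G)$ into $k$
matchings, and $\chi'(G)$ is the smallest $k$ for which one exists. By
Vizing's theorem~\cite{Vizing}, a simple graph of maximum degree $\Delta$
satisfies $\chi'(G)\in\{\Delta,\Delta+1\}$. It is \emph{$\Delta$-critical}
if it is connected, $\chi'(G)=\Delta+1$, and $\chi'(G-e)=\Delta$ for all
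$e\in E(G)$. A graph $H$ is \emph{$\Delta$-overfull} if
$|E(H)|>\Delta\lfloor |V(H)|/2\rfloor$, and a $\Delta$-critical graph is
\emph{nontrivial} if it has no $\Delta$-overfull subgraph.

Critical graphs are the minimal obstructions to edge $\Delta$-coloring, and
describing them is an old problem; see~\cite{FW,SSTF}. The $2$-critical
graphs are the odd cycles. Dense critical graphs are also understood. Chen,
Folz, and Shan~\cite{CFS} showed that overfull subgraphs are the only
obstructions when the order $n$ is large and
$\Delta\ge2\lfloor(n-1)/8\rfloor$, so in this range criticality can be tested
in polynomial time.

For $\Delta=3$, Chen and Shan~\cite{CS} recently proved that each nontrivial
critical graph either arises from smaller $3$-critical graphs by one of three
operations, or is a snark with at most one vertex and a matching removed. The
operations are the \emph{vertex-blowup}, which replaces a vertex by a
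triangle; the \emph{Haj\'os-join}, which deletes an edge $u_iv_i$ from each
of two graphs, identifies $u_1$ with $u_2$, and adds $v_1v_2$; and the
\emph{Meredith-type extension}, which replaces a vertex of degree $3$ by a
connected graph attached along three edges, all of whose vertices then have
degree $3$. We call a $3$-critical graph \emph{irreducible} if it does not
arise from smaller $3$-critical graphs by any of these operations.

The theorem of Chen and Shan is a necessary condition for criticality. One
would like to complete it to an exact and checkable description, and to have
such a description for every $\Delta$. Our main result shows that this is
impossible unless $\NP=\coNP$. Recall that $\DP$ consists of the
intersections of a language in $\NP$ with a language in $\coNP$.

\begin{thm}\label{thm:main}
For every integer $\Delta\ge3$, deciding whether a graph is
$\Delta$-critical is $\DP$-complete under polynomial-time many-one
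reductions, and so is deciding whether it is a nontrivial $\Delta$-critical
graph. For $\Delta=3$, both problems remain $\DP$-complete for cyclically
$4$-edge-connected graphs.
\end{thm}

The class $\DP$ contains both $\NP$ and $\coNP$. Hence, unless $\NP=\coNP$,
the $\Delta$-critical graphs cannot be exactly the graphs generated from an
efficiently recognizable family by polynomially many efficiently checkable
steps. Nor can every noncritical graph contain an efficiently checkable
witness of noncriticality. Cyclically $4$-edge-connected nontrivial
$3$-critical graphs are irreducible (Lemma~\ref{lem:irreducible}), so the
whole difficulty is already present where the three operations do not apply.

Holyer~\cite{Holyer} proved that edge $3$-colorability is $\NP$-complete, and
Leven and Galil~\cite{LG} extended this to every $\Delta\ge3$. These results
do not determine the complexity of criticality, for which a reduction must
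make \emph{every} edge indispensable. For vertex colorings, $\DP$-completeness
was proved by Cai and Meyer~\cite{CM} for vertex-minimal non-$3$-colorable
graphs, and by Burjons, Frei, Hemaspaandra, Komm, and Wehner~\cite{BFHKW} for
edge-minimal ones. Theorem~\ref{thm:main} shows that the former result holds
even for line graphs. We know of no earlier hardness result for
edge-chromatic criticality.

Chen and Shan proposed two conjectures on the basis of a census up to order
$24$. The first~\cite[Conjecture~1.2]{CS} states that an irreducible
nontrivial $3$-critical graph has exactly three vertices of degree $2$ if its
order is odd, and exactly four if its order is even. Both parts are false.

\begin{thm}\label{thm:irreducible}
There are infinitely many irreducible nontrivial $3$-critical graphs of odd
order, and infinitely many of even order, in which at least one seventh of
the vertices have degree $2$.
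\end{thm}

Let $P^*$ be the Petersen graph minus a vertex. The second
conjecture~\cite[Conjecture~1.3]{CS} states that $P^*$ is a minor of every
nontrivial $3$-critical graph. As observed in~\cite{CS}, it implies
Gr\"otzsch's conjecture, according to which a $2$-connected subcubic planar
graph has an edge $3$-coloring unless it has exactly one vertex of degree
$2$. We prove the converse.

\begin{thm}\label{thm:minor}
Every nontrivial $3$-critical graph has a minor that is either $P^*$ or a
planar nontrivial $3$-critical graph. Consequently, $P^*$ is a minor of every
nontrivial $3$-critical graph if and only if Gr\"otzsch's conjecture is true.
\end{thm}

We do not prove Gr\"otzsch's conjecture itself. The theorem of Inoue et
al.~\cite{Apex} on apex cubic graphs shows that a planar nontrivial
$3$-critical graph would need at least four vertices of degree $2$.

\paragraph{Organization.}
Section~\ref{sec:gadgets} contains preliminaries and the gadgets of our
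reduction. Theorems~\ref{thm:main} and~\ref{thm:irreducible} are proved in
Section~\ref{sec:reduction}, and Theorem~\ref{thm:minor} in
Section~\ref{sec:minor}.

\paragraph{Conventions and notation.}
Graphs are finite and simple. Multigraphs may have parallel edges but no
loops. An edge-cut is \emph{cyclic} if each of its two sides contains a
cycle, and a connected graph is \emph{cyclically $k$-edge-connected} if it
has no cyclic edge-cut with fewer than $k$ edges. Once $\Delta$ is fixed,
\emph{coloring} means edge $\Delta$-coloring with colors $1,\dots,\Delta$.

\section{Preliminaries and three gadgets}\label{sec:gadgets}

\subsection{Preliminaries}

In the next lemma, parts (1)--(4) are from~\cite[Lemmas~2.3 and~2.4]{CS}.
Part (5) follows from Cases~1 and~2 in the proof
of~\cite[Theorem~1.1]{CS}, since the inputs of a vertex-blowup or a
Haj\'os-join are minors of the output.

\begin{lem}[\cite{CS}]\label{lem:basic}
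Let $G$ be a $3$-critical graph.
\begin{enumerate}[(1)]
\item $G$ is $2$-connected, and any two vertices of degree $2$ are at
distance at least $3$.
\item $G$ has exactly one vertex of degree $2$ if it is trivial, and at least
three if it is nontrivial.
\item If at most three edges leave $S\subseteq V(G)$ and $S$ contains two
vertices of degree $2$, then $G[S]$ has a cycle. A $2$-edge-cut with an edge
on each side is cyclic.
\item If $G$ is cyclically $3$-edge-connected, then every cyclic
$3$-edge-cut is a matching and both of its sides are connected.
\item If $G$ is nontrivial and not cyclically $3$-edge-connected, then some
smaller nontrivial $3$-critical graph is a minor of $G$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:irreducible}
A cyclically $4$-edge-connected nontrivial $3$-critical graph is irreducible.
\end{lem}

\begin{proof}
The subgraph inserted by a vertex-blowup or a Meredith-type extension has a
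cycle, at most three edges leaving it, and at most one vertex of degree $2$
in the resulting graph. By Lemma~\ref{lem:basic}(2) and (3), the rest of the
graph also has a cycle. In a subcubic Haj\'os-join, one of $u_1,u_2$ had
degree $2$. Its remaining edge and $v_1v_2$ form a $2$-edge-cut with an edge
on each side, which is cyclic by Lemma~\ref{lem:basic}(3).
\end{proof}

Let $P$ be the Petersen graph. The following observation is well known; see
Meredith~\cite{Meredith} and Seymour~\cite{Seymour}.

\begin{lem}\label{lem:petersen}
A $\Delta$-regular multigraph obtained from $P$ by adding copies of perfect
matchings of $P$ has no edge $\Delta$-coloring.
\end{lem}

\begin{proof}
Fix a $5$-cycle $C$ of $P$. Suppose that a perfect matching has exactly one
edge $uv$ in $C$. Then it contains the edges leaving $C$ at the other three
vertices, and so it matches the neighbors of $u$ and $v$ outside $C$ to each
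other. This is impossible, as $P$ has no $4$-cycle. Hence every perfect
matching has $0$ or $2$ edges in $C$. The multigraph therefore has an odd
number of copies of edges of $C$, while each color class would contain an
even number of them.
\end{proof}

Fix $\Delta\ge3$. A \emph{multipole} is a multigraph together with
\emph{legs}, that is, edges with only one end, in which every vertex has
degree at most $\Delta$, legs included. Colorings of a multipole also color
its legs. To \emph{join} two legs is to merge them into one edge. A
\emph{port} is a specified set of legs. In a coloring, a port is
\emph{rainbow} if its legs have distinct colors, and \emph{monochromatic} if
they all have the same color. Following Holyer~\cite{Holyer}, we encode a
truth value by which of these two states a port of size $2$ is in. We use the
usual parity condition:
\begin{equation}\label{eq:parity}
\parbox{0.85\textwidth}{if all $n$ vertices of a multipole have degree
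$\Delta$, then in every coloring the number of legs of each color is
congruent to $n$ modulo $2$.}
\end{equation}

\subsection{The inverter and the splitter}

For $\Delta=3$, our first gadget is the Petersen graph minus a path on three
vertices, which is the inverting component of~\cite{Holyer}. The proof
in~\cite{LG} uses a gadget with a similar role for larger $\Delta$. We give a
self-contained construction, since we need the extension property (2).

\begin{lem}\label{lem:inverter}
There is a multipole $J$ whose legs form two ports of size $2$ such that
\begin{enumerate}[(1)]
\item no coloring of $J$ makes both ports rainbow;
\item every assignment of colors to the legs that makes one port rainbow and
the other monochromatic extends to a coloring of $J$.
\end{enumerate}
\end{lem}

\begin{proof}
We build $J$ as a chain of two kinds of multipoles. Each has a left port and
a right port, and each port has two \emph{marked} legs. A port is
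\emph{almost rainbow} if its marked legs have the same color and no other two
of its legs do. A multipole is \emph{reversible} if it has a coloring with
the left port rainbow and the right port almost rainbow, and another coloring
with these roles exchanged.

\medskip
\noindent\textbf{Step 1: The multipoles $N_j$.}
Write $P$ as a hexagon $h_0h_1\dots h_5$, vertices $x_i$ adjacent to $h_i$
and $h_{i+3}$ for $i=0,1,2$, and a vertex $z$ adjacent to $x_0,x_1,x_2$.
Consider the perfect matchings
\[
M=\{x_0h_0,\ x_1h_1,\ x_2z,\ h_2h_3,\ h_4h_5\},\qquad
M'=\{x_0h_0,\ x_2h_5,\ x_1z,\ h_1h_2,\ h_3h_4\}.
\]
For $2\le j\le\Delta-1$, let $P_j$ be obtained from $P$ by adding $j-2$
copies of $M$ and $\Delta-1-j$ copies of $M'$. To obtain $N_j$, delete $z$
with its edges, and then remove $x_1$ and $x_2$, keeping their edges to the
hexagon as legs. The $j$ legs from $x_1$ form the left port, and the
$\Delta+1-j$ legs from $x_2$ form the right port. The marked legs are those
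that come from the original edges of $P$.

No coloring of $N_j$ makes both ports rainbow. Indeed, such a coloring is a
coloring of $P_j-z$. This multigraph has nine vertices, so every color is
missing at some vertex. Exactly $\Delta$ edges were deleted with $z$, so
every color is missing exactly once. The coloring then extends to $P_j$,
contrary to Lemma~\ref{lem:petersen}.

To see that $N_j$ is reversible, color the original edges
$h_0h_1,h_1h_2,\dots,h_5h_0$ with $1,2,3,2,1,2$. Color the third original
edges at $h_0,\dots,h_5$ with $3,3,1,1,3,3$, and give each added matching a
new color of its own. The left port is then almost rainbow and the right port
is rainbow. Reflecting the colors $1,2,3$ by $h_i\mapsto h_{-i}$, with
indices modulo $6$, gives the other coloring.

\medskip
\noindent\textbf{Step 2: The multipoles $Q_j$.}
For $2\le j\le\Delta-2$, let $Q_j$ have vertices $u,v,w$, the edges $uv$ and
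$uw$, and $\Delta-3$ parallel edges $vw$. Each of $v,w$ has one marked leg in
each port. The vertex $u$ has $\Delta-1-j$ legs in the left port and $j-1$
legs in the right port. Thus all degrees are $\Delta$, and the ports have
sizes $\Delta+1-j$ and $j+1$.

There are $\Delta+2$ legs, so by~\eqref{eq:parity} one color appears on three
legs and every other color on one. Hence in every coloring at least one port
is rainbow.

Give both marked left legs color $1$. Give color $2$ to $uw$ and the right
leg at $v$, and color $3$ to $uv$ and the right leg at $w$. Color the edges
$vw$ with $4,\dots,\Delta$, and the legs at $u$ with $1,4,\dots,\Delta$,
using $1$ in the right port. The left port is then almost rainbow and the
right port is rainbow. The same construction works with left and right
exchanged, since $u$ has a leg in each port. So $Q_j$ is reversible.

\medskip
\noindent\textbf{Step 3: The chain.}
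Let $J$ be obtained from $N_2,Q_2,N_3,\dots,Q_{\Delta-2},N_{\Delta-1}$ by
joining the right port of each term to the left port of the next, marked legs
to marked legs. The two remaining ports have size $2$. If the left port of
$N_j$ is rainbow, then its right port is not, and so the right port of $Q_j$
is rainbow. Induction on $j$ gives (1). Moreover, $J$ is reversible, because
the colorings of consecutive terms can be matched by permuting colors.

It remains to prove (2). Call the ports $A$ and $B$, in either order. By
reversibility and a permutation of the colors, there is a coloring in which
$B$ has any prescribed distinct colors $\gamma,\delta$, and $A$ is
monochromatic in some color $\alpha$. Let $\beta\ne\alpha$ satisfy
$\{\alpha,\beta\}\ne\{\gamma,\delta\}$, and exchange $\alpha$ and $\beta$ on
the maximal $(\alpha,\beta)$-alternating path starting with a leg of $A$. The
port $B$ stays rainbow, so by (1) the path ends with the other leg of $A$.
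Thus $A$ has changed to $\beta$ and $B$ is unchanged. If
$\{\alpha,\beta\}=\{\gamma,\delta\}$, we change $A$ first to a third color
and then to $\beta$.
\end{proof}

The second gadget comes from the Petersen graph minus two adjacent vertices,
as used in Isaacs' dot product~\cite{Isaacs}. Let $F$ consist of a cycle
$v_1v_2\dots v_8$, the chord $v_1v_5$, and $\Delta-3$ further copies of the
matching $\{v_1v_2,v_3v_4,v_5v_6,v_7v_8\}$. It has three ports of size $2$:
the port $X$ has legs at $v_2,v_6$, the port $Y$ at $v_4,v_8$, and the port
$Z$ at $v_3,v_7$.

\begin{lem}\label{lem:splitter}
In every coloring of $F$ with $Z$ monochromatic, $X$ and $Y$ are
monochromatic. Some coloring makes all three ports monochromatic, and some
coloring makes all three rainbow.
\end{lem}

\begin{proof}
Let $Z$ be monochromatic, and join its two legs. By~\eqref{eq:parity}, either
$X$ and $Y$ are both monochromatic, or both are rainbow with the same two
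colors. In the latter case, attach $X$ to a new vertex $x$ and $Y$ to a new
vertex $y$, and add $\Delta-2$ edges $xy$ carrying the other colors. This
colors the Petersen graph with $\Delta-3$ copies of a perfect matching added,
contrary to Lemma~\ref{lem:petersen}.

For the two colorings, give the added matchings the colors $4,\dots,\Delta$,
and color $v_1v_2,v_2v_3,\dots,v_8v_1$ with $1,2,1,2,1,2,1,2$ or with
$1,2,3,1,2,3,1,2$. In both cases the chord gets color $3$. In the first case
all legs get color $3$. In the second, $X$, $Y$, and $Z$ get the color pairs
$(3,1)$, $(2,3)$, and $(1,2)$.
\end{proof}

\subsection{The variable gadgets}

\begin{lem}\label{lem:variable}
For $r\in\{1,2\}$ there is a multipole $W_r$, without parallel edges and with
at most one leg at each vertex, whose legs form ports $B,A_1,\dots,A_r$ of
size $2$ such that the following hold.
\begin{enumerate}[(1)]
\item No coloring makes both $B$ and some $A_i$ rainbow.
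\item An assignment of colors to the legs extends to a coloring if $B$ is
rainbow and all $A_i$ are monochromatic, or if $B$ is monochromatic and all
$A_i$ are rainbow.
\item For every edge $e$ that is not a leg, $W_r-e$ has a coloring in which
both $B$ and some $A_i$ are rainbow.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $W_1=J$. For $W_2$, take $F$ and three copies $J_0,J_1,J_2$ of
$J$. Join one port of $J_0$ to $Z$, and call the other $B$. Join one port of
$J_1$, its \emph{inner} port, to $X$, and subdivide one of the two resulting
edges. Call the other port $A_1$. Attach $J_2$ to $Y$ in the same way, and
call its remaining port $A_2$.

For $W_1$, parts (1) and (2) are Lemma~\ref{lem:inverter}. In $W_2$, if $B$
is rainbow, then $Z$, and hence $X$ and $Y$, are monochromatic. Because of
the subdivided edges, the inner ports are then rainbow, so $A_1$ and $A_2$
are monochromatic. This proves (1).

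Given any colors on $X$, we can color the subdivided edge so that the inner
port of $J_1$ has the state opposite to that of $X$. By
Lemma~\ref{lem:inverter}(2), we can then give $A_1$ any colors for which it
has the same state as $X$. The same holds for $Y$ and $A_2$. So (2) follows
by starting from one of the two colorings in Lemma~\ref{lem:splitter} and
extending it to $J_0,J_1,J_2$.

\medskip
\noindent\textbf{Case 1: $\Delta=3$.}
Here $W_1$ and $W_2$ have no parallel edges and at most one leg at each
vertex. We show that they satisfy (3), using that $P^*$ is
$3$-critical~\cite{Jakobsen}.

Attaching each port of $J$ to a new vertex gives $P^*$. So for every edge $e$
of $J$, some coloring of $J-e$ makes both ports rainbow. This settles $W_1$.
We also obtain $P^*$ from $F$ by joining the legs of $Z$, attaching $X$ to a
new vertex, and deleting the legs of $Y$. So for every edge $e$ of $F$, some
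coloring of $F-e$ has $Z$ monochromatic and $X$ rainbow.

Now let $e$ be an edge of $W_2$. In each of the following cases, the parts
not mentioned are colored as in the proof of (2).
\begin{itemize}
\item If $e$ lies in $F$, use the coloring of $F-e$ just found. It extends
with $B$ and $A_1$ rainbow.
\item If $e$ lies in $J_0$, make both ports of $J_0-e$ and all ports of $F$
rainbow.
\item If $e$ lies between $J_0$ and $F$, make all ports of $F$ rainbow. Color
$J_0$ with $B$ rainbow and with its other port monochromatic in the color of
the remaining edge to $F$.
\item If $e$ lies in $J_i$ with $i\in\{1,2\}$, make both ports of $J_i-e$
rainbow. Make all ports of $F$ monochromatic in the color of the unsubdivided
edge from $J_i$ to $F$.
\item If $e$ is one of the three edges between $F$ and $J_i$, make all ports
of $F$ monochromatic in color $1$. Color $J_i$ with $A_i$ rainbow and with
its inner port monochromatic, in color $2$ if $e$ is the unsubdivided edge
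and in color $1$ otherwise.
\end{itemize}

\noindent\textbf{Case 2: $\Delta\ge4$.}
We first remove the parallel edges by Meredith's operation~\cite{Meredith}.
Replace every vertex by a copy of $K_{\Delta,\Delta-1}$, and attach its edges
and legs to distinct vertices of the side of size $\Delta$. In a coloring of
$K_{\Delta,\Delta-1}$, every color is missing at exactly one vertex of that
side, and by symmetry the missing colors can be placed in any order. So the
replacement does not change which colorings of the legs extend.

Now delete edges other than legs, one at a time, for as long as (1) remains
true, and discard vertices of degree $0$. Deleting edges preserves (2), and
when the process stops, (3) holds.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:irreducible}}
\label{sec:reduction}

A formula in conjunctive normal form is \emph{minimally unsatisfiable} if it
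is unsatisfiable but becomes satisfiable when any one clause is removed.
Papadimitriou and Wolfe~\cite{PW} proved that recognizing such formulas is
$\DP$-complete. The \emph{incidence graph} of a formula joins each variable
to the clauses in which it occurs. We call a formula \emph{normal} if
\begin{enumerate}[(i)]
\item each clause has at least two literals, and they involve distinct
variables;
\item each variable occurs exactly once negated, and once or twice unnegated;
\item the incidence graph is $2$-connected.
\end{enumerate}

\subsection{Normal formulas}

\begin{lem}\label{lem:normal}
From any formula $\Phi_0$ one can compute in polynomial time a normal formula
$\Phi$ that is minimally unsatisfiable if and only if $\Phi_0$ is.
\end{lem}

\begin{proof}
We may assume that $\Phi_0$ has a clause, that no clause is empty or contains
a variable twice, that every variable occurs with both signs, and that the
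incidence graph is connected. Indeed, repeated literals can be removed. In
every other exceptional case the answer is immediate, and we replace $\Phi_0$
by $(v)\wedge(\neg v)$ or by $(u\vee v)\wedge(\neg u\vee\neg v)$.

Take a new variable $x$, and obtain $\Phi_1$ by replacing each clause $C$
with $C\vee x$ and $C\vee\neg x$. Then $\Phi_1$ is satisfiable if and only if
$\Phi_0$ is. Likewise, $\Phi_1$ without one of these two clauses is
satisfiable if and only if $\Phi_0-C$ is. So this step preserves the answer.

Next, for each variable $v$ of $\Phi_1$, list its $k$ occurrences with the
$a$ unnegated ones first; here $1\le a<k$. Use a new variable $v_i$ in the
$i$th occurrence, and add the \emph{links} $\neg v_i\vee v_{i+1}$ for
$1\le i<k$. Call the result $\Phi$. An assignment for $\Phi_1$ gives one for
$\Phi$ by setting all $v_i$ equal to $v$. Conversely, given an assignment
that satisfies the links, setting $v$ equal to $v_a$ keeps every true
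occurrence true. So $\Phi_1$ and $\Phi$ are equisatisfiable, and they remain
so when a clause of $\Phi_1$ is removed from both.

Suppose that $\Phi_1$ is minimally unsatisfiable, and consider the link
$\neg v_i\vee v_{i+1}$. Let $C$ be the clause with the first occurrence of
$v$ if $i\le a$, and the clause with the last occurrence if $i>a$. Take an
assignment satisfying $\Phi_1-C$. It falsifies $C$, so $v$ is false in the
first case and true in the second. Make $v_1,\dots,v_i$ true and
$v_{i+1},\dots,v_k$ false, and copy the values of the other variables. No
true occurrence becomes false, and $C$ becomes true. So all clauses of $\Phi$
other than this link are satisfied. Thus the second step also preserves the
answer.

Condition (i) holds, and (ii) holds after exchanging the signs of some
variables. For (iii), let $T_v$ be the path formed by $v_1,\dots,v_k$ and
their links in the incidence graph of $\Phi$. The vertices $v_1,\dots,v_k$
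are adjacent to distinct clauses of $\Phi_1$. Delete any vertex $u$. Every
component of every $T_v-u$ still has a neighbor among the remaining clauses
of $\Phi_1$. These clauses are connected to each other through $T_x$ if
$u\notin T_x$. If $u\in T_x$, they are connected through the other paths,
because the incidence graph of $\Phi_0$ is connected and its clauses are
nonempty. This proves (iii).
\end{proof}

\subsection{The graph of a formula}

Let $\Phi$ be normal. We define a graph $G(\Phi)$ as follows. For each
variable with $r$ unnegated occurrences, take a copy of $W_r$. Assign its
port $B$ to the negated occurrence and its ports $A_i$ to the unnegated ones.
For each clause $C$, let $\{a_1,b_1\},\dots,\{a_s,b_s\}$ be the ports of its
literals. Join $b_i$ to $a_{i+1}$ for $1\le i<s$, and attach $a_1$ and $b_s$
to a new vertex $w_C$. We call these $s+1$ edges the \emph{ring} of $C$. The
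graph $G(\Phi)$ is simple, its maximum degree is at most $\Delta$, and for
fixed $\Delta$ it can be built in polynomial time.

In every coloring, each ring has a rainbow port, since the two edges at $w_C$
have different colors. Conversely, suppose that states are prescribed for the
ports of a ring and that at least one state is rainbow. Starting with color
$1$ at $a_1$, change color at each rainbow port, alternately to $2$ and to
$3$. This colors the ring with the prescribed states. By permuting colors, we
may also prescribe the colors on any one port, consistently with its state.

\begin{prop}\label{prop:reduction}
The graph $G(\Phi)$ is $\Delta$-critical if and only if $\Phi$ is minimally
unsatisfiable. In this case it is nontrivial.
\end{prop}

\begin{proof}
Put $G=G(\Phi)$. Given a coloring of a variable gadget, declare the variable
true if $B$ is monochromatic and false otherwise. By
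Lemma~\ref{lem:variable}(1), every literal with a rainbow port is then true.
So a coloring of $G$ gives an assignment satisfying $\Phi$. If $e$ is an edge
at $w_C$, then a coloring of $G-e$ gives an assignment satisfying $\Phi-C$,
after the deleted leg is given a color missing at its end.

Conversely, for a truth assignment, let the \emph{standard state} of a port
be rainbow if its literal is true and monochromatic otherwise. If the
assignment satisfies $\Phi$, we can color all rings with the standard states
and extend the coloring by Lemma~\ref{lem:variable}(2). Thus $G$ is colorable
if and only if $\Phi$ is satisfiable. It follows that if $G$ is
$\Delta$-critical, then $\Phi$ is minimally unsatisfiable.

Now let $\Phi$ be minimally unsatisfiable, and let $e\in E(G)$. We color
$G-e$.

\medskip
\noindent\textbf{Case 1: $e$ is in the ring of a clause $C$.}
Take an assignment satisfying $\Phi-C$. It makes all literals of $C$ false.
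Color the other rings with the standard states. If $e$ is incident with
$w_C$, give all ports of $C$ color $1$. If $e$ joins $b_i$ to $a_{i+1}$, give
the first $i$ ports color $1$ and the others color $2$. All ports now have
their standard states, so the coloring extends by
Lemma~\ref{lem:variable}(2).

\medskip
\noindent\textbf{Case 2: $e$ is inside the gadget $W$ of a variable $v$.}
By Lemma~\ref{lem:variable}(3), color $W-e$ so that $B$ and some $A_i$ are
rainbow. Let $C$ be the clause of $A_i$, and take an assignment satisfying
$\Phi-C$. It falsifies $C$, so $v$ is false. Prescribe the standard states
for all ports outside $W$, and keep the colors on the ports of $W$.

The ring of $C$ has the rainbow port $A_i$. Every other clause has a true
literal, which either belongs to another variable or is $\neg v$, and in both
cases its port is rainbow. Each ring contains at most one port of $W$. Hence
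all rings can be colored as prescribed, and the coloring extends to the other
gadgets by Lemma~\ref{lem:variable}(2).

\medskip
So $G$ has no coloring, while every $G-e$ has one. As $G$ has no isolated
vertex, it is connected. By Vizing's theorem its maximum degree is $\Delta$,
and so it is $\Delta$-critical.

No proper subgraph of $G$ is $\Delta$-overfull, since each is colorable. The
formula has at least two clauses, so
$\sum_u(\Delta-d_G(u))\ge2(\Delta-2)$. For a $\Delta$-overfull graph this sum
is at most $\Delta-2$. Thus $G$ is nontrivial.
\end{proof}

\subsection{Cyclic connectivity}

\begin{lem}\label{lem:connectivity}
If $\Delta=3$ and $\Phi$ is normal, then $G(\Phi)$ is cyclically
$4$-edge-connected.
\end{lem}

\begin{proof}
Call the copies of $J$ and $F$ in $G(\Phi)$ \emph{pieces}. Suppress all
vertices outside the pieces. They have degree $2$, so this does not affect
cyclic edge-connectivity.

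Each piece is a theta graph of girth $5$, with at least four legs and at most
one vertex of degree $2$ in $G(\Phi)$. In particular, it is
$2$-edge-connected. If a proper subset $U$ of a piece spans a cycle, then
$|U|\ge5$ and $U$ spans at most $|U|$ edges, so at least
$(3|U|-1)-2|U|\ge4$ edges leave $U$. Therefore
\begin{equation}\label{eq:piece}
\text{at least four edges leave any subset of a piece that spans a cycle.}
\end{equation}

When the pieces are contracted, the remaining edges decompose into cycles.
There is one for each clause, and one of length $2$ for each pair of ports
joined inside a copy of $W_2$. We call all these cycles rings. Let $\Gamma$
be the bipartite incidence graph of pieces and rings. It is a subdivision of
the incidence graph of $\Phi$, and so it is $2$-connected. Every ring through
a copy of $F$ has length $2$.

Suppose that there is a cyclic edge-cut with at most three edges. A piece
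with vertices on both sides contains at least two edges of the cut, so there
is at most one such piece. If there is none, then each ring contains an even
number of edges of the cut, so all these edges lie in one ring $R$. Since
$\Gamma-R$ is connected, all pieces are on the same side, a contradiction.

So exactly one piece $K$ meets both sides. At most one edge of the cut lies
outside $K$, and by parity it is not in a ring avoiding $K$. We claim that
all other pieces are on one side. If no edge of the cut joins two of them,
this holds because $\Gamma-K$ is connected. Otherwise such an edge lies in a
ring $R$ through $K$ of length at least $3$. Then $K$ is a copy of $J$, so it
is a leaf of the connected graph $\Gamma-R$. Hence $\Gamma-R-K$ is connected,
and the claim follows again. One side of the cut is therefore contained in
$K$, contrary to~\eqref{eq:piece}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
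That $G$ has no coloring is a $\coNP$ condition. That $G$ is connected, has
maximum degree $\Delta$, and has a coloring of $G-e$ for each edge $e$ is an
$\NP$ condition. A $\Delta$-critical graph is nontrivial exactly when it is
not itself $\Delta$-overfull, and cyclic $4$-edge-connectivity can be tested
in polynomial time. So all the problems lie in $\DP$. They are $\DP$-hard
by~\cite{PW}, Lemma~\ref{lem:normal}, Proposition~\ref{prop:reduction}, and
Lemma~\ref{lem:connectivity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
Let $\Delta=3$ and $m\ge1$. Apply the construction of Lemma~\ref{lem:normal}
to the minimally unsatisfiable formula
\[
(y_1)\wedge(\neg y_1\vee y_2)\wedge\dots\wedge(\neg y_{m-1}\vee y_m)
\wedge(\neg y_m),
\]
and let $\Phi$ be the result. By Proposition~\ref{prop:reduction} and
Lemmas~\ref{lem:connectivity} and~\ref{lem:irreducible}, the graph $G(\Phi)$
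is an irreducible nontrivial $3$-critical graph.

The gadget $W_1$ has $7$ vertices, one of degree $2$. The gadget $W_2$ has
$31$ vertices, five of degree $2$. Every $w_C$ has degree $2$. So at least
one seventh of the vertices have degree $2$, and the order has the same
parity as the total number of variables and clauses of $\Phi$. The formula
$\Phi_1$ has $m+1$ variables and an even number of clauses, and passing to
$\Phi$ increases both numbers by the same amount. Hence the order is
congruent to $m+1$ modulo $2$, and it tends to infinity with $m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:minor}}\label{sec:minor}

A \emph{branch} of a subdivision is a path that replaces an edge, and it is
\emph{long} if it has an internal vertex. The graph $P^*$ is $K_{3,3}$ with
each edge of a perfect matching subdivided once. So a subdivision of
$K_{3,3}$ with three disjoint long branches has a $P^*$ minor.

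Let $V_{2k}$ be the cycle of length $2k$, called the \emph{rim}, together
with its $k$ long diagonals, called the \emph{rungs}. We label the vertices
of $V_8$ by $\mathbb{Z}_8$, and write $e_i$ for the rim edge joining $i$ and
$i+1$. We use Robertson's description of the graphs without $V_8$.

\begin{thm}[Maharry and Robertson~\cite{MR}]\label{thm:V8}
An internally $4$-connected graph with no subdivision of $V_8$ is planar, or
has at most seven vertices, or is the line graph of $K_{3,3}$, or has two
vertices whose deletion leaves a cycle, or has four vertices that meet all
edges.
\end{thm}

A cyclically $4$-edge-connected nonplanar cubic graph is internally
$4$-connected and triangle-free. Counting edges shows that a cubic graph of
either of the last two types has at most eight vertices. If it is
triangle-free and has exactly eight, then it is the cube. Thus a cyclically
$4$-edge-connected nonplanar cubic graph either is $K_{3,3}$ or contains a
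subdivision of $V_8$.

\begin{lem}\label{lem:V8}
Each of the following has a $P^*$ minor.
\begin{enumerate}[(1)]
\item A subdivision of $V_8$ with a long rung, or with $e_i$ and $e_{i+3}$
both long for some $i$.
\item A subdivision of $V_{10}$ with a long branch.
\item A subdivision of $V_8$ together with a path that joins internal
vertices of $e_i$ and $e_j$ and is otherwise disjoint from the subdivision,
where $j-i\in\{1,2\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Deleting the rung $04$ leaves a subdivision of $K_{3,3}$ in which the
branches $71$ and $35$ are long. Both $\{71,35,26\}$ and $\{71,23,56\}$ are
perfect matchings of this $K_{3,3}$. By symmetry, (1) follows.

For (2), view $V_{10}$ as $V_8$ with a further rung between $e_0$ and $e_4$.
By symmetry, the long branch is a rung of $V_8$ or is $e_1$. Delete the
further rung. As $e_4$ is now long, (1) applies in both cases.

For (3), we may take $i=0$. Let the path run from $p$ on $e_0$ to $q$ on
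$e_j$. If $j=1$, delete the part of the rim from $1$ to $q$. What remains is
a subdivision of $V_8$ in which the rung from $p$ to $5$ passes through $1$,
so (1) applies. If $j=2$, delete $e_1$ and the rung $04$. What remains is a
subdivision of $K_{3,3}$ with sides $\{p,3,6\}$ and $\{q,5,7\}$, and its
branches $p7$, $6q$, and $35$ are long.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Let $G$ be a nontrivial $3$-critical graph none of whose proper minors is a
nontrivial $3$-critical graph. Suppose that $G$ is nonplanar and $G\ne P^*$.
Then $G$ has no $P^*$ minor. We derive a contradiction.

\medskip
\noindent\textbf{Step 1: A proper minor $G'$ of $G$ that is simple, subcubic,
and $2$-edge-connected is colorable unless it has exactly one vertex of
degree $2$.}
If $G'$ is not colorable, it contains a $3$-critical subgraph $K$, which is
trivial by the choice of $G$. By Lemma~\ref{lem:basic}(2), $K$ has exactly
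one vertex of degree $2$. So at most one edge of $G'$ leaves $K$. As $G'$ is
$2$-edge-connected, $G'=K$.

\medskip
\noindent\textbf{Step 2: $G$ is cyclically $4$-edge-connected.}
By Lemma~\ref{lem:basic}(5), $G$ is cyclically $3$-edge-connected. Suppose
that $\{f_1,f_2,f_3\}$ is a cyclic edge-cut with sides $A$ and $B$. It is a
matching, and both sides are connected. We regard the sides as multipoles
with legs $f_1,f_2,f_3$. Both are colorable, because $G$ is critical. Write
$G/B$ for the graph obtained by contracting $B$ to a vertex.

Suppose first that one side, say $B$, has no vertex of degree $2$.
By~\eqref{eq:parity}, its three legs have distinct colors in every coloring.
The graph $G/B$ has at least three vertices of degree $2$, so it is colorable
by Step~1. After a permutation of colors the two colorings combine into a
coloring of $G$, a contradiction.

So each side has a vertex of degree $2$. Let $b_i$ be the end of $f_i$ in
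$B$. Then $G[B]-b_i$ is connected. Otherwise it would have two components,
each with exactly two edges leaving it, and one of them would contain a
cycle; this would give a cyclic $2$-edge-cut. Contracting $G[B]-b_i$ now
shows that the graph obtained from $G/B$ by subdividing $f_i$ is a proper
minor of $G$.

This minor has at least two vertices of degree $2$, so it is colorable by
Step~1. Its coloring gives a coloring of $A$ in which $f_i$ has the same
color as exactly one of the other two legs. As this holds for each $i$, at
least two of the three pairs of legs can be the unique equally colored pair
in a coloring of $A$; compare the proof of~\cite[Theorem~2.11(4)]{CS}. The
same is true for $B$. Some pair therefore occurs on both sides, and $G$ is
colorable, a contradiction.

\medskip
\noindent\textbf{Step 3: $G$ is a subdivision of $K_{3,3}$ or $V_8$.}
Let $H$ be obtained from $G$ by suppressing the vertices of degree $2$. It is
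a nonplanar cyclically $4$-edge-connected cubic graph, and hence it is simple
and $3$-connected. Suppose that $H\notin\{K_{3,3},V_8\}$. By
Theorem~\ref{thm:V8}, it contains a subdivision $K$ of $V_8$. Some branch of
$K$ is long, since $H$ is connected and cubic and $H\ne V_8$.

Deleting the two ends of this branch does not disconnect $H$, and the branch
vertices of $K$ already have degree $3$ in $K$. So there is a path that joins
internal vertices of two different branches and is otherwise disjoint from
$K$. By Lemma~\ref{lem:V8}(1) and (3), these branches are $e_i$ and $e_{i+4}$
for some $i$. Hence $G$ contains a subdivision of $V_{10}$. By
Lemma~\ref{lem:V8}(2), it has no long branch, and so $G=V_{10}$. But $G$ has
vertices of degree $2$, a contradiction.

\medskip
\noindent\textbf{Step 4: The two remaining cases.}
By Lemma~\ref{lem:basic}(1) and (2), $G$ arises from $H$ by subdividing once
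each edge of a matching $S$ with $|S|\ge3$. If $H=K_{3,3}$, then $G=P^*$,
which we excluded. So $H=V_8$. By Lemma~\ref{lem:V8}(1), $S$ consists of rim
edges, and no two of their indices differ by $1$ or $3$. We may therefore
assume that $S=\{e_0,e_2,e_4,e_6\}$ or $S=\{e_0,e_2,e_4\}$.

In the first case the rim is a Hamiltonian cycle of $G$ of length $12$, so
$G$ is colorable. In the second case, color the rungs $04,15,26,37$ with
$1,2,2,1$, and color the eleven edges of the rim, starting at $0$ in the
direction of $1$, with
\[
3,\ 1,\ 3,\ 1,\ 2,\ 3,\ 2,\ 3,\ 1,\ 3,\ 2.
\]
This is a coloring of $G$, the final contradiction.

\medskip
This proves the first assertion. By Lemma~\ref{lem:basic}(1) and (2), a
planar nontrivial $3$-critical graph is a counterexample to Gr\"otzsch's
conjecture. So if that conjecture holds, every nontrivial $3$-critical graph
has a $P^*$ minor. Conversely, by the argument of Step~1, a counterexample to
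Gr\"otzsch's conjecture contains a nontrivial $3$-critical subgraph. This
subgraph is planar, so it has no $P^*$ minor.
\end{proof}

\end{document}
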